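\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\segre}{\mathbin{\#}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Koszul log canonical rings of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

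\begin{abstract}
We prove that the complement of any line arrangement in the plane has a
Koszul log canonical ring, in every characteristic. In characteristic zero
we prove the same for supersolvable arrangements of any dimension. For these
arrangements the homogeneous ideal of Kapranov's visible contour is therefore
generated by quadrics. In both cases the ring has regularity at most one over
a Segre product of polynomial rings, or is a Veronese ring.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $U\subset\bP^d$, $d\ge1$, be the complement of $n$ hyperplanes with no
common point, over an algebraically closed field $k$. Let $W$ be the wonderful
compactification of $U$, with boundary $D$, and let $\kappa=K_W+D$. The log
canonical ring of $U$ is
$$
R=\bigoplus_{m\ge0}H^0(W,m\kappa).
$$
For an irreducible arrangement, $\Proj R$ is the log canonical
compactification of $U$, and coincides with Kapranov's visible contour
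\cite{Kapranov,HKT,Tevelev}. We study the question of whether $R$ is Koszul,
that is, whether $\Tor^R_i(k,k)$ is concentrated in degree $i$ for all $i$.
In dimension two the answer is always yes.

\begin{Theorem}\label{lines}
The log canonical ring of the complement of any line arrangement in $\bP^2$
is Koszul. The characteristic of $k$ is arbitrary.
\end{Theorem}

Concretely, $R_m$ is here the space of ternary forms of degree $m(n-3)$ that
vanish to order at least $m(n_x-2)$ at each point $x$ lying on $n_x\ge3$ of
the lines.

In higher dimension we treat the supersolvable, or fiber-type, arrangements.
They include the reflection arrangements of types $A$, $B$ and $G(t,1,d+1)$
and the arrangements of chordal graphs.

\begin{Theorem}\label{super}
In characteristic zero, the log canonical ring of the complement of any
supersolvable arrangement is Koszul.
\end{Theorem}

\begin{Corollary}
For the arrangements of Theorems \ref{lines} and \ref{super}, the map
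$\Sym(R_1)\to R$ is onto and its kernel is generated by quadrics.
\end{Corollary}

Both theorems come from a bound on syzygies over a Segre product.

\begin{Theorem}\label{syzygies}
Suppose either that $d=2$ and some three of the lines are concurrent, or that
the arrangement is supersolvable and $k$ has characteristic zero. Then
$\cO(\kappa)\simeq L_1\otimes\dots\otimes L_d$ for line bundles $L_j$,
generated by subspaces $V_j\subset H^0(W,L_j)$, such that over the ring
$$
B=\bigoplus_{m\ge0}\Sym^mV_1\otimes\dots\otimes\Sym^mV_d
$$
the space $\Tor_i^B(R,k)$ vanishes in degrees greater than $i+1$, for all $i$.
In the supersolvable case the same bound holds for the $B$-module
$\bigoplus_{m\ge0}H^0(W,N+m\kappa)$, for every nef divisor $N$ on $W$.
\end{Theorem}

\begin{Remark}
We do not settle the question for all arrangements. Our proofs leave open
non-supersolvable arrangements with $d\ge3$, and supersolvable ones with
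$d\ge3$ in positive characteristic.
\end{Remark}

For the braid arrangement, where $\Proj R=\overline M_{0,d+3}$, Keel and
Tevelev \cite{KT} proved that $R$ is Koszul and obtained the bound on
$\Tor^B(R,k)$. For explicit equations in that case see \cite{GGL}. For an
arbitrary arrangement, Eur, Fink and Larson \cite{EFL} showed that $R$ is
generated in degree one and is Cohen--Macaulay. Hollering, Pavlov and Pratt
\cite[Proposition 4.1]{HPP} showed that quadrics cut out the visible contour
as a scheme. The Orlik--Solomon and Orlik--Terao algebras of a supersolvable
arrangement are also Koszul \cite{SY,DGT}. Theorem \ref{lines} has no analog
for those algebras, since four general lines already give a cubic relation.

Three techniques below are those of \cite{KT}: the reduction of Koszulness to
a bound over a Segre product, the filtration of a kernel bundle by ideal
sheaves of boundary divisors, and the use of Kawamata--Viehweg vanishing on
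the graded pieces. On $\overline M_{0,d+3}$ the required positivity is
obtained by forgetting the marked points in different orders. A supersolvable
arrangement may have only one tower of fibrations, and a line arrangement
usually has none. The new ingredients are the positivity statements
\ref{vanishing}, \ref{free} and \ref{pushforward}, together with the
criterion \ref{criterion}, which involves only bundles on $W$ and needs no
fibration.

In \S\ref{filtrations} we filter the kernel bundles, and in
\S\ref{positivity} we prove the positivity of their graded pieces. The
criterion is in \S\ref{algebra}. Theorems \ref{super} and \ref{lines} are
proved in \S\ref{supersection} and \S\ref{linesection}, each with the
corresponding case of Theorem \ref{syzygies}.

\section{Preliminary Results}

\begin{Notation}
A vector bundle is \emph{filtered by} bundles of some kind if it has a finite
filtration by subbundles with successive quotients of that kind. A sheaf is
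\emph{acyclic} if its higher cohomology vanishes. For a statement $P$ we put
$[P]=1$ if $P$ holds and $[P]=0$ otherwise.
\end{Notation}

Let the hyperplanes be given by pairwise nonproportional linear forms
$\ell_e$, $e\in E$, with $|E|=n$. For $F\subset E$ let $\rk F$ be the
dimension of the span of the $\ell_e$, $e\in F$. We call $F$ a \emph{flat} if
this span contains no other $\ell_e$. A \emph{triangle} is a set of three
elements of rank two.

The variety $W$ is obtained by blowing up the strict transforms of all
intersections of the hyperplanes, in order of increasing dimension. We use the
following standard facts, see \cite{DP,AHK,BEST}.

\begin{enumerate}
\item[(W1)] $W$ is smooth and $D=\sum D_F$ has simple normal crossings. Here
and below such sums run over the nonempty proper flats. The flats $F$ for
which $D_F$ passes through a given point form a chain.
\item[(W2)] The hyperplane $\ell_a=0$ pulls back to $\sum[a\in F]D_F$.
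\item[(W3)] Let $g$ be an integer valued function on the subsets of $E$ with
$g(\emptyset)=g(E)=0$, and suppose that
$g(F)+g(G)>g(F\cap G)+g(F\cup G)$ whenever $F$ and $G$ are incomparable. Then
$\sum g(F)D_F$ is ample. It is the restriction to $W$ of an ample divisor on
the permutohedral variety.
\end{enumerate}

Let $\alpha$ be the pullback of the hyperplane class. The discrepancy of $D_F$
over $\bP^d$ is $\rk F-1$, so
\begin{equation}\label{kappaformula}
\kappa\sim\sum(\rk F)D_F-(d+1)\alpha .
\end{equation}

For $a,b\in E$ put
$$
Z(a,b)=\sum[a\in F,\ b\notin F]\,D_F .
$$

\begin{Lemma}\label{pencil}
The six divisors $Z(a,b)$, for distinct elements $a,b$ of a fixed triangle,
are linearly equivalent.
\end{Lemma}

\begin{proof}
Let the triangle be $\{a,b,c\}$. A flat containing two of its elements
contains the third, so $Z(a,b)=Z(a,c)$. By (W2),
$Z(a,b)-Z(b,a)=\dv(\ell_a/\ell_b)$.
\end{proof}

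\begin{Definition}\label{ssdef}
The arrangement is \emph{supersolvable} if there is a partition
$E=E_0\sqcup\dots\sqcup E_d$ with the following properties. Each
$E_{\le j}=E_0\cup\dots\cup E_j$ is a flat of rank $j+1$. For distinct
$a,b\in E_j$ there is $f_{ab}\in E_{\le j-1}$ such that $\{a,b,f_{ab}\}$ is a
triangle.
\end{Definition}

This is equivalent to the existence of a maximal chain of modular flats
\cite{BEZ}. The element $f_{ab}$ is unique, since $a\notin E_{\le j-1}$. A
triangle has at least two elements in the last block that it meets, because
the earlier blocks form a flat.

\begin{Lemma}\label{rank}
In a supersolvable arrangement, the rank of a flat $F$ is the number of blocks
$E_j$ that it meets.
\end{Lemma}

\begin{proof}
Suppose that $a\in F\cap E_j$. Then $\ell_a$ is not in the span of the forms
indexed by $F\cap E_{\le j-1}$. If $b$ is another element of $F\cap E_j$, then
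$f_{ab}\in F\cap E_{\le j-1}$. Hence
$\rk(F\cap E_{\le j})=\rk(F\cap E_{\le j-1})+1$.
\end{proof}

\section{Filtrations}\label{filtrations}

\begin{Lemma}\label{snake}
Let $0\to\cE'\to\cE\to Q\to0$ be an exact sequence of vector bundles, with $Q$
of rank one. Let $L$ be a line bundle and $\Sigma$ an effective Cartier
divisor. Suppose that a surjection $\cE\to L$ maps $\cE'$ onto $L(-\Sigma)$.
Then the kernels $M$ and $M'$ of these two surjections form an exact sequence
$$
0\to M'\to M\to Q(-\Sigma)\to0 .
$$
\end{Lemma}

\begin{proof}
The induced map $Q\to L|_\Sigma$ is onto, so its kernel is $Q(-\Sigma)$. Apply
the snake lemma.
\end{proof}

Let $T\subset E$ be a nonempty totally ordered subset, with first element
$t_1$. For $t\in T$ and $S\subset T\setminus\{t_1\}$ put
$$
\Sigma_t=\sum[F\cap T\ne\emptyset,\ \min(F\cap T)=t]\,D_F,\qquad
\Sigma_S=\sum_{t\in S}\Sigma_t,\qquad
\Psi_T=\Sigma_{T\setminus\{t_1\}}.
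$$
Let $V_T$ be the span of the rational functions $\ell_{t_1}/\ell_t$, $t\in T$.
They are linearly independent, as one sees from their poles. By (W2),
\begin{equation}\label{sections}
\Psi_T+\dv(\ell_{t_1}/\ell_t)
=\sum\bigl([F\cap T\ne\emptyset]-[t\in F]\bigr)D_F .
\end{equation}
Thus $V_T\subset H^0(W,\Psi_T)$, and the class of $\Psi_T$ does not depend on
the order.

\begin{Lemma}\label{kernel}
The space $V_T$ generates $\cO(\Psi_T)$. Let $M_T$ be the kernel of
$V_T\otimes\cO_W\to\cO(\Psi_T)$. Then $\wedge^qM_T$ is filtered by the line
bundles $\cO(-\Sigma_S)$ with $S\subset T\setminus\{t_1\}$ and $|S|=q$.
\end{Lemma}

\begin{proof}
Given $x\in W$, consider the chain formed by $E$ and the flats $F$ with
$x\in D_F$. Choose $t\in T$ in the smallest member of this chain that meets
$T$. Then the divisor \eqref{sections} misses $x$, which proves the first
claim.

If $t\ne t_1$ is the last element of $T$, then
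$\Psi_T=\Psi_{T\setminus\{t\}}+\Sigma_t$, and Lemma \ref{snake} gives
$$
0\to M_{T\setminus\{t\}}\to M_T\to\cO(-\Sigma_t)\to0 .
$$
By induction $M_T$ has a filtration with one quotient $\cO(-\Sigma_t)$ for
each $t\ne t_1$. Take exterior powers.
\end{proof}

\begin{Notation}
For a supersolvable arrangement, order each block and put
$\Psi_j=\Psi_{E_j}$ and $\kappa_j=\Psi_1+\dots+\Psi_j$, with $\kappa_0=0$. By
Lemma \ref{kernel} these divisors are base point free.
\end{Notation}

\begin{Lemma}\label{decomposition}
For a supersolvable arrangement, $\kappa\sim\kappa_d$.
\end{Lemma}

\begin{proof}
By \eqref{sections} and (W2),
$\Psi_j\sim\sum[F\cap E_j\ne\emptyset]D_F-\alpha$. Also $\Psi_0=0$, because
$|E_0|=1$. Sum over $0\le j\le d$ and use Lemma \ref{rank} and
\eqref{kappaformula}.
\end{proof}

\section{Vanishing and global generation}\label{positivity}

The divisor $\kappa$ need not be ample on $W$, or even big. We apply the
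Kawamata--Viehweg theorem to an ample divisor whose coefficients have
prescribed signs. This works for every arrangement.

\begin{Proposition}\label{vanishing}
Assume that $k$ has characteristic zero. Let
$T=\{t_1<\dots<t_m\}\subset E$, let $S\subset T\setminus\{t_1\}$, and let $N$
be a nef divisor on $W$. Then $\cO(\kappa-\Sigma_S+N)$ is acyclic.
\end{Proposition}

\begin{proof}
Put $w(t_i)=-2^{m-i}n^2$ if $t_i\in S$, and $w(t_i)=2^{m-i}n^2$ otherwise. For
$F\subset E$ let $w(F)$ be the sum of $w$ over $F\cap T$. If $F$ meets $T$,
then $|w(F)|\ge n^2$, and $w(F)$ is negative exactly when $\min(F\cap T)\in S$.
In particular $w(E)>0$.

The function $|F|(n-|F|)+w(F)$ satisfies the inequalities in (W3), since its
first term is strictly concave in $|F|$ and its second term is additive. The
inequalities persist if we lower the value at $E$ from $w(E)$ to $0$. Call the
resulting function $g$. Then $A=\sum g(F)D_F$ is ample.

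We have $0<|F|(n-|F|)<n^2$ for every nonempty proper $F$. So $g(F)$ is
negative if $D_F$ is a component of $\Sigma_S$, and positive otherwise. Hence
$\lceil\varepsilon A\rceil=D-\Sigma_S$ for small rational $\varepsilon>0$, and
$$
\kappa-\Sigma_S+N=K_W+\lceil\varepsilon A+N\rceil .
$$
The $\mathbb Q$-divisor $\varepsilon A+N$ is ample and its fractional part has
simple normal crossing support. The Kawamata--Viehweg theorem
\cite[\S9.1]{Lazarsfeld} gives the result.
\end{proof}

The divisor $\Psi_j-\Sigma_S$ is in general not nef. The next result says that
one copy of $\kappa_{j-1}$ for each element of $S$ corrects this.

\begin{Proposition}\label{free}
Let the arrangement be supersolvable and let $1\le j\le d$. Choose any total
order on $E_j$, with first element $e_j$, and any
$S\subset E_j\setminus\{e_j\}$. Then
$$
\Psi_j-\Sigma_S+|S|\,\kappa_{j-1}
$$
is base point free.
\end{Proposition}

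\begin{proof}
We use induction on $j$. The inductive hypothesis has the following
consequence, which is vacuous for $j=1$:
\begin{itemize}
\item[$(*)$] if $u,v$ are distinct elements of a triangle contained in
$E_{\le j-1}$, then $\kappa_{j-1}-Z(u,v)$ is base point free.
\end{itemize}
Indeed, the triangle has two elements $t,t'$ in one block $E_i$, with
$1\le i<j$. Order $E_i$ with $t$ first and $t'$ second. Then
$\Sigma_{t'}=Z(t',t)\sim Z(u,v)$ by Lemma \ref{pencil}. The case $S=\{t'\}$
shows that $\kappa_i-Z(u,v)$ is base point free, and so is
$\kappa_{j-1}-\kappa_i$.

Now fix $x\in W$. Let $\cC$ be the chain formed by $E$ and the flats $F$ with
$x\in D_F$. For a flat $F$ meeting $E_j$ write $\mu(F)=\min(F\cap E_j)$. Let
$G$ be the smallest member of $\cC$ that meets $E_j$ and has $\mu(G)\notin S$.
It exists because $\mu(E)=e_j$. Put
$$
e=\mu(G),\qquad S'=\{a\in S: a<e\}.
$$
For $a\in S'$, take the smallest member of $\cC$ that contains an element of
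$E_j$ less than $a$, and let $a'$ be such an element. Thus $a'<a<e$. For every
flat $F$ meeting $E_j$,
\begin{equation}\label{choice}
[a\in F,\ a'\notin F]\ \ge\ [\mu(F)=a],
\qquad\text{with equality if }F\in\cC .
\end{equation}

Put $Y_a=Z(f_{ae},f_{a'e})$. We claim that $\kappa_{j-1}-Y_a$ is base point
free. If $f_{ae}=f_{a'e}$ then $Y_a=0$ and this is clear. Otherwise
$\ell_a,\ell_{a'},\ell_e$ are independent, by the uniqueness in Definition
\ref{ssdef}, and $f_{ae}$, $f_{a'e}$, $f_{aa'}$ are distinct. Their forms lie
in the intersection of the span of $\ell_a,\ell_{a'},\ell_e$ with the span of
the forms indexed by $E_{\le j-1}$. This intersection has dimension two. So
these three elements form a triangle, and $(*)$ applies.

Consider the divisor
$$
\Delta=\Psi_j-\Sigma_S+\dv(\ell_{e_j}/\ell_e)+\sum_{a\in S'}Y_a .
$$
By \eqref{sections} the coefficient of $D_F$ in $\Delta$ is
$$
c(F)=[F\cap E_j\ne\emptyset,\ \mu(F)\notin S]-[e\in F]
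+\sum_{a\in S'}[f_{ae}\in F,\ f_{a'e}\notin F].
$$
We show that $c(F)\ge0$, with equality for $F\in\cC$.

Suppose first that $e\in F$. Then $\mu(F)\le e$, so either $\mu(F)\notin S$ or
$\mu(F)\in S'$. Moreover $f_{ae}\in F$ if and only if $a\in F$, and likewise
for $a'$. Therefore
$$
c(F)=\sum_{a\in S'}\bigl([a\in F,\ a'\notin F]-[\mu(F)=a]\bigr),
$$
and both assertions follow from \eqref{choice}.

Suppose next that $e\notin F$. Clearly $c(F)\ge0$. If $F\in\cC$, then
$F\subsetneq G$, so the first term of $c(F)$ vanishes by the choice of $G$. If
$f_{ae}$ were in $F$ for some $a\in S'$, then $G$ would contain $f_{ae}$ and
$e$, and hence $a$. This contradicts $a<e=\mu(G)$. So $c(F)=0$.

Thus $\Delta$ is effective and misses $x$. Finally,
$$
\Psi_j-\Sigma_S+|S|\,\kappa_{j-1}\ \sim\
\Delta+\sum_{a\in S'}(\kappa_{j-1}-Y_a)+|S\setminus S'|\,\kappa_{j-1},
$$
so $x$ is not a base point.
\end{proof}

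\section{Koszulness and Segre products}\label{algebra}

In this section the characteristic is arbitrary. Algebras are commutative and
graded, with degree zero part $k$. Algebras and modules vanish in negative
degrees and have finite dimensional graded pieces. The Segre product of graded
spaces is $P\segre Q=\bigoplus_mP_m\otimes Q_m$.

\begin{Definition}
An $A$-module $P$ is \emph{$p$-linear} if $\Tor_i^A(P,k)$ vanishes in degrees
greater than $i+p$, for all $i$. Thus $A$ is Koszul when $k$ is $0$-linear.
\end{Definition}

We need three known facts, see also \cite[\S5]{KT}.

\begin{Lemma}\label{known}
\begin{enumerate}
\item An extension of $p$-linear modules is $p$-linear. If
$0\to P_s\to\dots\to P_0\to P\to0$ is exact and each $P_q$ is
$(p+q)$-linear, then $P$ is $p$-linear.
\item If $A$ and $A'$ are Koszul, so is $A\segre A'$. If $P$ and $P'$ are
$p$-linear modules over $A$ and $A'$ that vanish in degrees less than $p$,
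then $P\segre P'$ is $p$-linear over $A\segre A'$.
\item Let $A\to A'$ be a homomorphism of graded algebras. If $A$ is Koszul and
$A'$ is $1$-linear over $A$, then $A'$ is Koszul.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from the long exact sequence of $\Tor$. For (2) see \cite{BF}
and \cite[Lemma 6.5]{CHTV}. For (3) see \cite[Chapter 2, Corollary 5.4]{PP}.
\end{proof}

Let $X$ be a projective variety. Let $L_1,\dots,L_d$ be line bundles on $X$,
generated by subspaces $V_j\subset H^0(X,L_j)$, and let $M_j$ be the kernel of
$V_j\otimes\cO_X\to L_j$. Put $B^{(0)}=k[t]$ and
$B^{(j)}=B^{(j-1)}\segre\Sym V_j$. These rings are Koszul.

\begin{Definition}
Let $\cG$ be a vector bundle, $p\ge0$ and $1\le j\le d$. The pair $(\cG,p)$ is
\emph{$j$-acyclic} if the bundle
\begin{equation}\label{test}
\cG\otimes\bigotimes_{i=1}^j\bigl(\wedge^{q_i}M_i\otimes L_i^{p_i}\bigr)
\end{equation}
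is acyclic for all integers $q_i\ge0$ and $p_i$ with
$$
p_j=p,\qquad p_{i-1}\ge p_i+q_i\quad(1<i\le j).
$$
Every pair is $0$-acyclic.
\end{Definition}

\begin{Lemma}\label{induction}
If $(\cG,p)$ is $j$-acyclic, then the $B^{(j)}$-module
$$
\Gamma_j(\cG,p)=\bigoplus_{m\ge p}
H^0\bigl(X,\cG\otimes(L_1\otimes\dots\otimes L_j)^m\bigr)
$$
is $p$-linear.
\end{Lemma}

\begin{proof}
For $j=0$ the module is free over $k[t]$, with generators in degree $p$. Let
$j\ge1$. For $m\ge p$ the sequence $0\to M_j\to V_j\otimes\cO_X\to L_j\to0$
gives a finite exact Koszul complex
$$
\dots\to\wedge^qM_j\otimes\Sym^{m-p-q}V_j\to\dots\to
\cO_X\otimes\Sym^{m-p}V_j\to L_j^{m-p}\to0 .
$$
This is the resolution of the graph of the map given by $V_j$, as in
\cite{GLP}. Tensor it with
$\cG\otimes L_j^p\otimes(L_1\otimes\dots\otimes L_{j-1})^m$, and put
$\cG_q=\cG\otimes\wedge^qM_j\otimes L_j^p$. The $q$-th term becomes
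$$
\cG_q\otimes(L_1\otimes\dots\otimes L_{j-1})^m\otimes\Sym^{m-p-q}V_j .
$$
It is zero for $m<p+q$. For $m\ge p+q$ it is acyclic, by \eqref{test} with
$q_j=q$, and with $p_i=m$ and $q_i=0$ for $i<j$. So the complex stays exact on
global sections. Summing over $m$, we get a finite resolution of
$\Gamma_j(\cG,p)$ by $B^{(j)}$-modules, with $q$-th term
$$
\Gamma_{j-1}(\cG_q,p+q)\segre(\Sym V_j)(-p-q).
$$
The pair $(\cG_q,p+q)$ is $(j-1)$-acyclic. By induction and Lemma
\ref{known}(2), the $q$-th term is $(p+q)$-linear. Now use Lemma
\ref{known}(1).
\end{proof}

\begin{Theorem}\label{criterion}
Put $L=L_1\otimes\dots\otimes L_d$. If $(\cG,1)$ is $d$-acyclic, then
$\bigoplus_{m\ge0}H^0(X,\cG\otimes L^m)$ is $1$-linear over $B^{(d)}$. If
$(\cO_X,1)$ is $d$-acyclic, then $\bigoplus_{m\ge0}H^0(X,L^m)$ is Koszul.
\end{Theorem}

\begin{proof}
The submodule $\Gamma_d(\cG,1)$ is $1$-linear by Lemma \ref{induction}. The
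quotient is a sum of copies of $k$, which is $0$-linear. Apply Lemma
\ref{known}(1) and (3).
\end{proof}

\section{Supersolvable arrangements}\label{supersection}

\begin{proof}[Proof of Theorem \ref{super} and of Theorem \ref{syzygies} in
the supersolvable case]
Take $L_j=\cO(\Psi_j)$ and $V_j=V_{E_j}$. The product of the $L_j$ is
$\cO(\kappa)$, by Lemma \ref{decomposition}. By Theorem \ref{criterion} it
suffices to show that $(\cO(N),1)$ is $d$-acyclic for every nef divisor $N$.

By Lemma \ref{kernel}, the bundle \eqref{test} is filtered by the line bundles
of divisors
$$
\Theta=N+\sum_{j=1}^d\bigl(p_j\Psi_j-\Sigma_{S_j}\bigr),
$$
where $S_j\subset E_j$ has $q_j$ elements and omits the first element of
$E_j$. Since $p_d=1$,
$$
\sum_{j=1}^dp_j\Psi_j=\kappa_d+\sum_{j=2}^d(p_{j-1}-p_j)\,\kappa_{j-1}.
$$
We have $p_{j-1}-p_j\ge q_j$ and $\kappa_0=0$. Hence
$$
\Theta\sim\kappa+N'+\sum_{j=1}^d\bigl(q_j\kappa_{j-1}-\Sigma_{S_j}\bigr)
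$$
with $N'$ nef. If all $q_j$ vanish, then $\cO(\Theta)$ is acyclic by
Proposition \ref{vanishing} with $S=\emptyset$.

Otherwise let $h$ be the largest index with $q_h>0$. Write one of the $q_h$
copies of $\kappa_{h-1}$ as $\sum_{j<h}\Psi_j$. This gives
$$
\Theta\sim(\kappa-\Sigma_{S_h})+N'+(q_h-1)\kappa_{h-1}
+\sum_{1\le j<h}\bigl(\Psi_j-\Sigma_{S_j}+q_j\kappa_{j-1}\bigr).
$$
By Proposition \ref{free}, everything after the first bracket is nef. So
$\cO(\Theta)$ is acyclic by Proposition \ref{vanishing}, with $T=E_h$ and
$S=S_h$.
\end{proof}

\section{Line arrangements}\label{linesection}

Now let $d=2$, in any characteristic. The surface $W$ is the blowup of $\bP^2$
at the intersection points $x$ of the lines. Let $D_x$ be the exceptional
curve over $x$, and let $n_x$ be the number of lines through $x$. Formula
\eqref{kappaformula} becomes
\begin{equation}\label{planekappa}
\kappa\sim(n-3)\alpha-\sum_x(n_x-2)D_x .
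\end{equation}

Suppose that some point $o$ lies on $s\ge3$ of the lines. Let
$\pi:W\to\bP^1$ be the projection from $o$, with fiber class $C=\alpha-D_o$.
Let $H_0,\dots,H_r$ be the lines not through $o$, so that $n=s+r+1$ and
$r\ge0$. Order the arrangement by listing first the lines through $o$, and
then $H_0,\dots,H_r$.

For $1\le i\le r$ let $X_i$ be the set of points of $H_i$ that lie on at least
two earlier lines. In this section $\Sigma_i$ denotes the total transform of
$H_i$ minus $\sum_{x\in X_i}D_x$, and $\Sigma_S=\sum_{i\in S}\Sigma_i$ for
$S\subset\{1,\dots,r\}$. The third and later lines through a point $x\ne o$
are all among $H_1,\dots,H_r$. So $x$ lies in exactly $n_x-2$ of the sets
$X_i$, and
\begin{equation}\label{planedecomposition}
\kappa\sim(s-2)C+\Sigma_1+\dots+\Sigma_r .
\end{equation}

Let $W_i$ be the blowup of $\bP^2$ at $\{o\}\cup X_1\cup\dots\cup X_i$. The map
$\pi$ factors through $W_i$, and $\Sigma_1,\dots,\Sigma_i$ are pulled back from
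$W_i$. We use the same symbols on both surfaces. For a bundle pulled back from
$W_i$, the direct images $R^j\pi_*$ may be computed on either one. If $h<i$,
then $X_h\cap H_i\subset X_i$. It follows that on $W_i$ the divisor $\Sigma_i$
is the strict transform of $H_i$, which is a section of $\pi$.

\begin{Lemma}\label{numbers}
We have $\Sigma_h\cdot\Sigma_i\le1$ for $h<i$, and
$(\Sigma_1+\dots+\Sigma_i)\cdot\Sigma_i\ge0$.
\end{Lemma}

\begin{proof}
First, $\Sigma_h\cdot\Sigma_i=1-|X_h\cap X_i|$ for all $h\le i$. Let $\nu$ be
the number of distinct points in which $H_i$ meets the $s+i$ earlier lines.
The lines through $o$ meet $H_i$ in distinct points, so $\nu\ge s$. A point of
$H_i$ on $c\ge1$ earlier lines belongs to $X_h\cap X_i$ for exactly $c-1$
indices $h\le i$. Therefore
$$
\sum_{h=1}^i\Sigma_h\cdot\Sigma_i=i-(s+i-\nu)=\nu-s\ge0 . \qedhere
$$
\end{proof}

\begin{Proposition}\label{pushforward}
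Let $\{1,\dots,r\}=I\sqcup S$. Then $R^1\pi_*\cO(\Sigma_I)=0$, and
$\pi_*\cO(\Sigma_I)$ is filtered by line bundles of degree at least $-|S|$. In
particular $\cO(\Sigma_I+bC)$ is acyclic for $b\ge|S|-1$.
\end{Proposition}

\begin{proof}
We start from $\pi_*\cO_W=\cO_{\bP^1}$ and $R^1\pi_*\cO_W=0$, and add the
divisors $\Sigma_i$, $i\in I$, in increasing order. For $i\in I$ put
$J=\{h\in I:h\le i\}$. On $W_i$ there is an exact sequence
\begin{equation}\label{restriction}
0\to\cO(\Sigma_J-\Sigma_i)\to\cO(\Sigma_J)\to\cO_{\Sigma_i}(\Sigma_J)\to0 .
\end{equation}
Its last term is a line bundle on a section of $\pi$. By Lemma \ref{numbers}
this bundle has degree
$$
(\Sigma_1+\dots+\Sigma_i)\cdot\Sigma_i
-\sum_{h\in S,\ h<i}\Sigma_h\cdot\Sigma_i\ \ge\ -|S|.
$$
By induction $R^1\pi_*$ of the first term vanishes. So it vanishes for the
middle term too, and \eqref{restriction} stays exact under $\pi_*$. The last
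assertion follows from the Leray spectral sequence.
\end{proof}

Put
$$
L_1=\cO(C),\qquad L_2=\cO\bigl((s-3)C+\Sigma_1+\dots+\Sigma_r\bigr),
\qquad V_j=H^0(W,L_j).
$$
By \eqref{planedecomposition}, $L_1\otimes L_2\simeq\cO(\kappa)$. The space
$V_1$ generates $L_1$, with kernel $M_1=\cO(-C)$.

\begin{Lemma}\label{planekernel}
The bundle $L_2$ is globally generated. The bundle $\wedge^qM_2$ is filtered
by line bundles $\cO(aC-\Sigma_S)$ with $S\subset\{1,\dots,r\}$ and
$a\ge|S|-q$.
\end{Lemma}

\begin{proof}
Let $N_i=\cO(\Sigma_1+\dots+\Sigma_i)$ and $\cE_i=\pi_*N_i$. The preceding
proof, with $S=\emptyset$, gives exact sequences
$$
0\to\cE_{i-1}\to\cE_i\to Q_i\to0 .
$$
Here $\cE_0=\cO_{\bP^1}$, and $Q_i$ is the restriction of $N_i$ to the section
$\Sigma_i\subset W_i$. It has nonnegative degree. On $W_i$ the map
$\pi^*Q_i\to N_i|_{\Sigma_i}$ is onto. So $\pi^*\cE_i\to N_i$ is onto, by
induction on $i$. By Lemma \ref{snake}, the kernel $K$ of $\pi^*\cE_r\to N_r$
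has a filtration with one quotient $\pi^*Q_i\otimes\cO(-\Sigma_i)$ for each
$i$.

Since $s\ge3$, the bundle $\cE=\pi_*L_2=\cE_r(s-3)$ on $\bP^1$ is filtered by
line bundles of nonnegative degree. Hence it is a direct sum of such bundles.
Thus $V_2\otimes\cO_{\bP^1}\to\cE$ is onto, and its kernel is a sum of copies
of $\cO(-1)$. Pulling back and composing with $\pi^*\cE\to L_2$, we see that
$V_2$ generates $L_2$ and that there is an exact sequence
$$
0\to\cO(-C)^{\oplus c}\to M_2\to K\otimes\cO\bigl((s-3)C\bigr)\to0 .
$$
A graded piece of $\wedge^qM_2$ is the product of $q$ of the graded pieces of
$M_2$. Those coming from $K$ are indexed by a set $S$, and each has the form
$\cO(a_iC-\Sigma_i)$ with $a_i\ge0$. The other $q-|S|$ are equal to $\cO(-C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines} and of Theorem \ref{syzygies} for
$d=2$]
If no three lines are concurrent, then $\kappa\sim(n-3)\alpha$ by
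\eqref{planekappa}. So $R$ is $k[t]$ or a Veronese subring of a polynomial
ring, and these rings are Koszul \cite{BF}.

Otherwise choose $o$ as above. By Theorem \ref{criterion} it suffices to show
that
$$
\wedge^{q_1}M_1\otimes L_1^{p_1}\otimes\wedge^{q_2}M_2\otimes L_2
$$
is acyclic whenever $p_1\ge1+q_2$. Since $M_1$ has rank one, we may assume
that $q_1\le1$. By Lemma \ref{planekernel} this bundle is filtered by line
bundles $\cO(\Sigma_I+bC)$, where $I$ is the complement of a set $S$ and
$$
b\ \ge\ (p_1-q_1)+(|S|-q_2)+(s-3)\ \ge\ |S| .
$$
They are acyclic by Proposition \ref{pushforward}.
\end{proof}

\end{document}
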